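\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E\,}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\enddef}{\hfill$\diamond$}

\begin{document}

\title{Sharp criteria for nowhere differentiability of Gaussian fields}
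\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a Gaussian field on $\R^d$ with stationary increments to be almost surely nowhere differentiable.

Our first theorem covers spectral densities that satisfy a weak reverse H\"older inequality, and in particular all monotone ones. Let $s_j$ be the typical slope carried by the $j$th octave of frequencies, and put $\Phi(s)=s^2$ for $s\le1$ and $\Phi(s)=s^d$ for $s\ge1$. Points of differentiability exist exactly when the Ces\`aro means of $\Phi(s_j)$ tend to zero, and Lipschitz points exist exactly when these means are bounded. Our second theorem covers all isotropic fields in dimension $d\ge2$, with no regularity assumption on the spectrum. There the criterion is a small ball estimate at a single point.

In both cases the set of points of differentiability is either empty or has Hausdorff dimension $d$ in every ball.
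\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Paley, Wiener and Zygmund \cite{PWZ}, a Brownian path has no point of differentiability. Which other Gaussian processes and fields share this property? When the increments are stationary, sample continuity \cite{MaSh,Fer} and H\"older continuity \cite{ASVY} have been characterized in terms of the covariance. As far as we know, no such characterization has been available for nowhere differentiability, even on the line and for monotone spectral densities. The purpose of this article is to provide one. We first fix the setting and recall what is known.

Let $X$ be a real centered Gaussian field on $\R^d$ with stationary increments and continuous paths. Its spectral measure $\mu$ is the symmetric measure for which
\[
\sigma^2(h):=\E(X(h)-X(0))^2=Q(h)+2\int(1-\cos h\cdot\xi)\,\mu(d\xi),
\]
where $Q$ is a quadratic form. We set
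\[
A_j=\{2^j\le|\xi|<2^{j+1}\},\qquad s_j=2^j\mu(A_j)^{1/2}.
\]
Thus $s_j$ is the typical slope contributed by the frequencies in $A_j$. Let $\cD$ be the random set of points at which $X$ is differentiable. Let $\cL\supset\cD$ be the set of \emph{Lipschitz points}, that is, of points $x$ with $X(x+h)-X(x)=O(|h|)$ as $h\to0$. We say that a set has \emph{full dimension} if its intersection with every ball has Hausdorff dimension $d$.

If $\sum s_j^2=\infty$, then $X$ is not mean square differentiable and $\cD$ is a Lebesgue null set; see \cite{Yeh,Cam}. The difficulty lies in deciding whether it is empty. Berman \cite{Ber} used local times to prove that it is empty for a class of processes with $\sigma^2(h)\sim C|h|^\alpha$, $\alpha<2$. Other sufficient conditions are due to Kawada and K\^ono \cite{KK} and, for random Fourier series, to Kahane \cite[Chapter 8]{Kah}. In the opposite direction, every function in the small Zygmund class has a dense set of points of differentiability \cite{Zyg}. This set has dimension at least one \cite{Mak,DLN}. For regular spectra, however, membership in that class requires roughly $s_j\sqrt j\to0$. Exceptional pointwise H\"older exponents of Gaussian wavelet series have recently been studied in \cite{EJV}.

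The closest earlier results concern the convergence of random power series $\sum\pm a_nz^n$ on the unit circle. Dvoretzky and Erd\H{o}s \cite{DE} proved divergence everywhere when, for example, $|a_n|\ge cn^{-1/2}$. Michelen and Sawhney \cite{MiSa} proved that there are points of convergence when $a_n=o(n^{-1/2})$. If one regards the series as the formal derivative of a process on the line, these hypotheses correspond to $s_j\ge c$ and to $s_j\to0$.

Our first theorem gives an explicit criterion under a mild regularity assumption.
\begin{itemize}
\item[(R)] There are $p>1$ and $C<\infty$ such that, for all large $j$, the measure $\mu$ has a density $f$ on $A_j$ and
\[
\Big(2^{-jd}\int_{A_j}f^p\Big)^{1/p}\le C\,2^{-jd}\mu(A_{j-1}\cup A_j).
\]
\end{itemize}
This holds if $f$ is comparable at infinity to a non-increasing or a regularly varying function of $|\xi|$. It also allows anisotropy, zeros and oscillation. Define
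\[
\Phi(s)=\begin{cases}s^2,&0\le s\le1,\\ s^d,&s\ge1,\end{cases}
\qquad\qquad
\kappa=\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\Phi(s_j).
\]

\begin{thmA}
Let $d\ge1$ and assume {\rm(R)}. Then almost surely the following hold.
\begin{itemize}
\item[(i)] If $\kappa=0$, then $\cD$ has full dimension.
\item[(ii)] If $0<\kappa<\infty$, then $\cD$ is empty and $\cL$ has full dimension.
\item[(iii)] If $\kappa=\infty$, then $\cL$ is empty.
\end{itemize}
\end{thmA}

In the plane this says that points of differentiability exist if and only if $\sigma^2(h)=o(|h|^2\log\frac1{|h|})$. In every other dimension the order of magnitude of $\sigma$ does not decide the question (Remark \ref{rem:dim}). Assumption (R) cannot simply be dropped (Remark \ref{rem:lac}).

The two branches of $\Phi$ come from two different obstructions. The gradients of the successive octaves form a random walk, which must be confined, and a step of size $s\le1$ lowers the logarithm of the probability of this by about $s^2$. An octave with slope $s\ge1$ must instead be flattened on a ball whose radius is $s$ wavelengths, which lowers it by about $s^d$.

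Our second theorem needs no regularity. For a function $F$ on $\R^d$ put
\[
[F]_x=\sup_{h\ne0}\frac{|F(x+h)-F(x)|}{|h|}.
\]
Let $J_k=\{j:2^k\le j<2^{k+1}\}$, and let $X^{(k)}$ be the part of $X$ with frequencies in $\bigcup_{j\in J_k}A_j$. For $\eps>0$ define
\[
I_k(\eps)=-\log\P\big([X^{(k)}]_0\le\eps\big),\qquad \Lambda(\eps)=\limsup_{k\to\infty}2^{-k}I_k(\eps).
\]

\begin{thmB}
Let $d\ge2$ and let $\mu$ be rotation invariant. If $\Lambda(\eps)=0$ for every $\eps>0$, then almost surely $\cD$ has full dimension. Otherwise $\cD$ is almost surely empty.

The first alternative holds if $\kappa=0$, and it implies $\sum_{j\le n}\min(s_j^2,s_j^{1/2})=o(n)$. In particular, if $(s_j)$ is bounded, it holds if and only if $\sigma^2(h)=o(|h|^2\log\frac1{|h|})$.
\end{thmB}

For irregular isotropic spectra with unbounded $(s_j)$ we do not have an explicit formula for $\Lambda$. We also give no criterion for spectra that satisfy neither (R) nor the hypothesis of Theorem B.

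Section \ref{sec:exc} relates $\cD$ and $\cL$ to $\Lambda$. The non-existence half is a union bound in the tradition of \cite{DE,DEK}. In the existence half we take from \cite{MiSa} the idea of confining long blocks of frequencies, pinning the total of each block, and combining these constraints by the Gaussian correlation inequality before taking second moments. We carry this out with Kahane's multiplicative martingales \cite{Kah87}. Theorem A is proved in Section \ref{sec:A}. Theorem B is proved in Section \ref{sec:B}, where a decoupling step uses a lemma of Junnila, Saksman and Webb \cite{JSW}. Section \ref{sec:ex} contains examples and an extension to non-stationary fields.

\section{Preliminaries}

We write $\la t\ra=1+|t|$, and $g$ denotes a standard Gaussian variable. The constants $c,C>0$ depend only on $d$ and on the constants in (R). Further dependence is shown by subscripts.

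\subsection{Gaussian inequalities}

Put $\cost(E)=-\log\P(E)$. We call an event \emph{symmetric} if it has the form $\{|V_i|\le1\text{ for all }i\}$, where $(V_i)$ is a countable family of centered, jointly Gaussian variables. Royen's correlation inequality \cite{Roy} says that
\[
\cost(E\cap E')\le\cost(E)+\cost(E')
\]
for symmetric events defined by a common Gaussian family. Anderson's inequality \cite{And} says that adding an independent centered Gaussian family to $(V_i)$ does not decrease the cost. For a single variable and all $a\ge0$, $n\ge1$ we have
\begin{equation}\label{eq:one}
\cost(a|g|\le1)\le\min\big(C\log(2+a),\,C_na^n\big).
\end{equation}

\begin{lemma}\label{le:walk}
Let $S_m$ be the partial sums of finitely many independent centered Gaussian variables with variances $v_j$. Then $\cost(\max_m|S_m|\le1)\le C\sum_j\log(1+v_j)$.
\end{lemma}
\begin{proof}
Let $H(x)=\cos(\pi x/2)\1_{|x|\le1}$. Brownian motion killed at $\pm1$ shows that $\E H(x+\sqrt v g)\ge e^{-\pi^2v/8}H(x)$. If $v\ge1$ and $|x|\le1$, we also have $\E H(x+\sqrt vg)\ge cv^{-1/2}$. Hence $\E H(x+\sqrt vg)\ge(1+v)^{-C}H(x)$ for all $x$ and $v$. Iterate this, using $H\le\1_{[-1,1]}$ and $H(0)=1$.
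\end{proof}

\begin{lemma}\label{le:cov}
Let $(V_i)$ and $(V'_l)$ be countable centered families that are jointly Gaussian. If $\vartheta$ is bounded, $1$-Lipschitz and eventually constant, then
\[
\big|\Cov\big(\vartheta(\sup_i|V_i|),\vartheta(\sup_l|V_l'|)\big)\big|\le\sup_{i,l}|\E V_iV_l'|.
\]
\end{lemma}
\begin{proof}
By dominated convergence we may assume that the families are finite. For smooth Lipschitz functions $F,F'$, the standard Gaussian interpolation formula reads
\[
\Cov(F(V),F'(V'))=\int_0^1\sum_{i,l}\E[V_iV'_l]\;\E\big[\partial_iF(V)\,\partial_lF'(tV'+\sqrt{1-t^2}\,V'')\big]\,dt,
\]
where $V''$ is a copy of $V'$ independent of $(V,V')$. Apply this to mollifications of $v\mapsto\vartheta(\max|v_i|)$, whose gradients have $\ell^1$-norm at most one.
\end{proof}

\begin{lemma}\label{le:ball}
Let $U$ be a continuous stationary centered Gaussian field with variance one and covariance $r\in L^q(\R^d)$, where $2\le q<\infty$. Then
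\[
\cost\Big(\sup_{[0,L]^d}|U|\le\tfrac12\Big)\ge\frac{L^{2d/q}}{8\|r\|_q^2}.
\]
\end{lemma}
\begin{proof}
The average $S$ of $U^2$ over the cube has the law of $\sum\lambda_ig_i^2$, with independent standard Gaussians $g_i$ and $\sum\lambda_i=1$. By Jensen's inequality,
\[
\tau:=\sum\lambda_i^2=L^{-2d}\iint_{[0,L]^{2d}}r(x-y)^2\,dx\,dy\le L^{-2d/q}\|r\|_q^2 .
\]
For $\theta>0$ we have $\E e^{-\theta S}\le e^{-\theta+\theta^2\tau}$. The choice $\theta=3/(8\tau)$ gives $\P(S\le\frac14)\le e^{-1/(8\tau)}$.
\end{proof}

The next statement is \cite[Lemma 3.1]{JSW}, together with the norm bound that its proof gives.

\begin{lemma}\label{le:abs}
Let $s>d+2$ and let $T\in H^s(\R^{2d})$ be a real symmetric kernel. There are centered Gaussian fields $G^+$ and $G^-$ on $\R^d$ with $C^1$ paths and covariances $T_+$ and $T_-$ such that $T=T_+-T_-$ and
\[
\E\sup_{|t|\le\rho}|G^\pm(t)|\le C_s\,\rho^d\|T\|_{H^s}^{1/2}\qquad(\rho\ge1).
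\]
\end{lemma}
\begin{proof}
Regard $T$ as an operator on $L^2(\R^d)$ and put $T_\pm=(|T|\pm T)/2$. Since $|T|^2=T^2$, the operators $|T|(1-\Delta)^{s/2}$ and $T(1-\Delta)^{s/2}$ have the same Hilbert--Schmidt norm. For a symmetric kernel this norm is comparable to the $H^s$-norm. By the Sobolev embedding, $\|T_\pm\|_{C^{2+\alpha}}\le C_s\|T\|_{H^s}$ for some $\alpha>0$. The claims now follow from \cite[Theorems 1.3.3 and 1.4.2]{AT}, applied on unit cubes.
\end{proof}

\subsection{Dyadic pieces}

In the spectral representation of $X$, the frequencies $|\xi|<2$ and the affine terms form a smooth field. It affects neither $\cD$ nor $\cL$, and we discard it. From now on
\[
X=\sum_{j\ge1}X_j,\qquad X^{(k)}=\sum_{j\in J_k}X_j,
\]
where the $X_j$ are independent smooth stationary fields with spectral measures $\mu|_{A_j}$. As $X$ is continuous and stationary, Fernique's theorem and the Borel--Cantelli lemma give $X(y)=o(|y|)$ almost surely as $|y|\to\infty$.

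The rescaled piece $U_j(t)=2^jX_j(2^{-j}t)$ has variance $s_j^2$ and spectrum in $A_0$. Let $r_j$ be its covariance. Under (R), where we may take $p\le2$, its spectral density $f_j$ satisfies
\begin{equation}\label{eq:fj}
\|f_j\|_p\le C(s_{j-1}^2+s_j^2)
\end{equation}
for large $j$. If $\mu$ is rotation invariant and $d\ge2$, the decay of the Fourier transform of the sphere gives $|r_j(t)|\le Cs_j^2\la t\ra^{-(d-1)/2}$, and so
\begin{equation}\label{eq:iso}
\|r_j\|_{4d}\le Cs_j^2 .
\end{equation}
In either case (in the first one by the Hausdorff--Young inequality) there is $q\in[2,\infty)$ such that
\begin{equation}\label{eq:D}
\|r_j\|_q\le C(s_{j-1}^2+s_j^2)\qquad\text{for all large }j.
\end{equation}

Fix a real even Schwartz function $\chi$ whose Fourier transform $\widehat\chi(\xi)=\int\chi(t)e^{-it\cdot\xi}dt$ equals one on $[-2,2]^d$ and is supported in $(-\pi,\pi)^d$. Poisson summation gives the sampling formula $U_j(t)=\sum_{z\in\Z^d}U_j(z)\chi(t-z)$. Consequently, if $b>0$ satisfies $b(z)\le b(t)\la t-z\ra^{9d}$ for all $t$ and $z$, then
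\begin{equation}\label{eq:samp}
|U_j|\le b\ \text{ on }\Z^d\quad\Longrightarrow\quad|\nabla^iU_j|\le Cb\ \text{ on }\R^d,\qquad i=0,1,2.
\end{equation}
By Borel--Cantelli, the hypothesis holds for all $j$ with $b(t)$ a random multiple of $s_j\log(2+j+|t|)$. So for every bounded set there is an almost surely finite $M$ such that, on this set,
\begin{equation}\label{eq:crude}
|\nabla^iX_j|\le M\,j\,s_j\,2^{(i-1)j},\qquad j\ge1,\quad i=0,1,2.
\end{equation}

Finally, fix a real even Schwartz function $\varphi$ with $\widehat\varphi=1$ for $|\xi|\le1$ and $\widehat\varphi=0$ for $|\xi|\ge2$. Put
\[
\varphi_a(x)=2^{ad}\varphi(2^ax),\qquad\psi_{a,b}=\varphi_{b+1}-\varphi_{a-1}.
\]
Then $\widehat\psi_{a,b}$ equals one on $A_a\cup\dots\cup A_b$ and vanishes outside $A_{a-1}\cup\dots\cup A_{b+1}$. In particular, convolution with $\psi_{a,b}$ annihilates affine functions. Estimating the convolution integrals directly gives
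\begin{equation}\label{eq:filter}
|\nabla(\psi_{a,b}*F)(0)|\le C[F]_0,\qquad 2^j|\psi_{j,j}*F(2^{-j}t)|\le C[F]_0\la t\ra .
\end{equation}

\section{Exceptional points and small ball probabilities}\label{sec:exc}

Define the defect
\[
\mathfrak d(x)=\inf_{v\in\R^d}\limsup_{h\to0}\frac{|X(x+h)-X(x)-v\cdot h|}{|h|}.
\]
It vanishes exactly on $\cD$ and is finite exactly on $\cL$. We begin with the non-existence result, which holds for every spectral measure.

\begin{proposition}\label{pr:first}
There is $C_1=C_1(d)$ with the following property. If $\Lambda(C_1\eps)>2d$, then almost surely $\mathfrak d(x)\ge\eps$ for all $x$.
\end{proposition}
\begin{proof}
Let $Y_k=\psi_{a,b}*X$, where $a=\min J_k$ and $b=\max J_k$. This field is the sum of $X^{(k)}$ and an independent field. By Anderson's inequality and stationarity,
\[
\P([Y_k]_z\le C_1\eps)\le e^{-I_k(C_1\eps)}\qquad\text{for every }z.
\]
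Since $X$ is continuous and $X(y)=o(|y|)$, we also have $\sup_y|Y_k(y)|/\la y\ra\to0$ almost surely.

Suppose that $\mathfrak d(x)<\eps$. For suitable $v$ and $M$, the function $F(h)=X(x+h)-X(x)-v\cdot h$ satisfies $|F(h)|\le\eps|h|+M|h|^2$ for all $h$. For $n\in\{a-1,b+1\}$ it follows that
\[
|\varphi_n*F(y)|+2^{-n}|\nabla\varphi_n*F(y)|\le C\eps(|y|+2^{-n})+CM(|y|+2^{-n})^2 .
\]
Let $|z-x|\le2^{-b-1}$. We use the gradient bound if $|h|\le2^{-n}$ and the bound on the values otherwise. Since $Y_k(x+\cdot)=\psi_{a,b}*F$, this gives
\[
|Y_k(z+h)-Y_k(z)|\le C(\eps+M2^{-a}+M|h|)\,|h| .
\]
For large $k$ the right-hand side is at most $C\eps|h|$ when $|h|\le\eps/M$. When $|h|>\eps/M$ and $k$ is large, the left-hand side is at most $\eps|h|$ by the uniform convergence noted above. So, with a suitable $C_1$, we have $[Y_k]_z\le C_1\eps$ for all large $k$ and all such $z$.

We may choose $z$ in the lattice $d^{-1}2^{-b-1}\Z^d$. A bounded set contains $O(2^{d2^{k+1}})$ of its points, and $2^{d2^{k+1}}e^{-I_k(C_1\eps)}\to0$ along a subsequence. Hence the probability that this set contains a suitable $z$ for all large $k$ is zero.
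\end{proof}

\begin{proposition}\label{pr:second}
Assume \eqref{eq:D}.
\begin{itemize}
\item[(i)] If $\Lambda\equiv0$, then almost surely $\cD$ has full dimension.
\item[(ii)] If $\Lambda(\eps)\to0$ as $\eps\to\infty$, then almost surely $\cL$ has full dimension.
\end{itemize}
\end{proposition}
\begin{proof}
For $j\in J_k$, some coordinate of $\nabla X^{(k)}(0)$ has variance at least $s_j^2/d$. Hence $e^{-I_k(\eps)}\le C\eps/s_j$, and $\limsup j^{-1}\log s_j\le\Lambda(\eps)$ for every $\eps$. In both cases we conclude that
\begin{equation}\label{eq:subexp}
s_j\le2^{o(j)}.
\end{equation}
Fix $0<\alpha<d$ and a closed ball $B$ of radius at most one. It suffices to show that the set in question almost surely meets $B$ in dimension at least $\alpha$. Put
\[
\gamma=\frac1{4q},\qquad\lambda=\frac\gamma8\Big(1-\frac\alpha d\Big).
\]
In case (i), choose $\eps_k\to0$ so slowly that $\eps_k\ge2^{-k}$ and $I_k(\eps_k)=o(2^k)$. In case (ii), let $\eps_k=\eps$, where $\eps\ge1$ satisfies $\Lambda(\eps)<\lambda$. Define
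\[
N_k(x)=\max\big(\eps_k^{-1}[X^{(k)}]_x,\;2^k|\nabla X^{(k)}(x)|\big),\qquad
E_K=\{x\in B:N_k(x)\le2\text{ for all }k\ge K\}.
\]
Each $N_k$ is lower semicontinuous, so $E_K$ is closed.

\smallskip
\emph{Step 1: the points of $E_K$ are good.} Let $x\in E_K$. The series $v=\sum_i\nabla X^{(i)}(x)$ converges absolutely. Take $h$ with $2^{-2^{k+1}}<|h|\le2^{-2^k}$, where $k$ is large. By \eqref{eq:crude} and \eqref{eq:subexp}, the blocks $i\le k-2$ differ from their linear approximations at $x$ by at most
\[
2^{2^{k-1}+o(2^k)}|h|^2=o(|h|)
\]
in total. By the same estimates, the blocks $i\ge k+2$ have total size at most $2^{-2^{k+2}+o(2^k)}=o(|h|)$. Each of the three remaining blocks has increment at most $2\eps_i|h|$, and $\sum_{i\ge k-1}|\nabla X^{(i)}(x)|\to0$. Therefore $\mathfrak d(x)\le6\limsup\eps_k$. Thus $E_K\subset\cD$ in case (i), and $E_K\subset\cL$ in case (ii).

\smallskip
\emph{Step 2: one-point and two-point estimates.} Let
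\[
w_k(x)=\min\big(1,(2-N_k(x))_+\big),\qquad p_k=\E w_k(0).
\]
By \eqref{eq:one} and \eqref{eq:subexp}, the event $|\nabla X^{(k)}(0)|\le2^{-k}$ has cost $o(2^k)$. Royen's inequality then gives $p_k\ge e^{-\lambda2^k}$ for large $k$.

The variable $N_k(x)$ is a supremum of absolute values of countably many difference quotients and directional derivatives, each multiplied by at most $2^k$. By Lemma \ref{le:cov},
\[
|\Cov(w_k(0),w_k(x))|\le\rho_k(x):=4^k\sum_{j\in J_k}\varrho_j(2^jx),
\]
where
\[
\varrho_j(y)=\sup_{t,t'\ne0}\frac{\big|\E(U_j(t)-U_j(0))(U_j(y+t')-U_j(y))\big|}{|t|\,|t'|}.
\]
A difference quotient of $U_j$ with step $t$ has standard deviation at most $2s_j\min(1,1/|t|)$. Put $\ell=2^{j/(2q)}$. Treating separately the case $\max(|t|,|t'|)>\ell$, we obtain
\[
\varrho_j(y)\le\frac{4s_j^2}\ell+\sup_{|u|\le2\ell}|\nabla^2r_j(y+u)| .
\]
Since $r_j=\chi*r_j$, the last term is bounded by the convolution of $|r_j|$ with $\sup_{|u|\le2\ell}|\nabla^2\chi(\cdot+u)|$. By Young's inequality its $L^q$-norm is at most $C\ell^d\|r_j\|_q$. The substitution $y=2^jx$ contributes a factor $2^{-jd/q}$ to this norm. Together with \eqref{eq:D} and \eqref{eq:subexp}, this gives
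\[
\int_{|x|\le2}\varrho_j(2^jx)\,dx\le2^{-j/(2q)+o(j)},\qquad\text{and so}\qquad
\int_{|x|\le2}\rho_k(x)\,dx\le e^{-\gamma2^k}
\]
for large $k$. By Markov's inequality, the set $S_k=\{|x|\le2:\rho_k(x)>2^{-k}p_k^2\}$ has measure at most $e^{-\gamma2^k/2}$ for large $k$.

The ratio $p_k^{-2}\,\E w_k(0)w_k(x)$ is always at most $1/p_k$. It is at most $1+2^{-k}$ if $|x|\le2$ and $x\notin S_k$. Consider the last $k\le n$ with $x\in S_k$, if there is one. For large $K$, all $n\ge K$ and $|x|\le2$ we get
\begin{equation}\label{eq:Gamma}
\prod_{k=K}^n\frac{\E w_k(0)w_k(x)}{p_k^2}\le\Gamma_K(x):=e^{2^{1-K}}\Big(1+\sum_{k\ge K}e^{2\lambda2^k}\1_{S_k}(x)\Big).
\end{equation}
Now $\int_{S_k}|x|^{-\alpha}dx\le C_\alpha|S_k|^{1-\alpha/d}\le C_\alpha e^{-4\lambda2^k}$. Hence
\begin{equation}\label{eq:Gamma2}
\int_{|x|\le2}\frac{\Gamma_K(x)}{|x|^{\alpha}}\,dx<\infty,\qquad\lim_{K\to\infty}\int_{|x|\le2}(\Gamma_K(x)-1)\,dx=0 .
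\end{equation}

\smallskip
\emph{Step 3: a measure on $E_K$.} Let
\[
\nu_n(dx)=\1_B(x)\prod_{k=K}^n\frac{w_k(x)}{p_k}\,dx .
\]
The fields $w_k$ are independent and stationary, so $\nu_n(B)$ is a martingale with mean $|B|$. By \eqref{eq:Gamma} and \eqref{eq:Gamma2}, its variance is bounded, uniformly in $n$, by a quantity that tends to zero as $K\to\infty$. Thus $\P(\lim_n\nu_n(B)>0)\to1$ as $K\to\infty$.

The same estimates show that $\E\iint|x-y|^{-\alpha}\,d\nu_n\,d\nu_n$ is bounded in $n$. By Fatou's lemma, almost surely these energies are bounded along a random subsequence. A weak limit point of this subsequence has finite $\alpha$-energy and total mass $\lim\nu_n(B)$, and it is carried by $E_K$. The energy method for Hausdorff dimension gives $\P(\dim E_K\ge\alpha)\to1$ as $K\to\infty$. In view of Step 1, this completes the proof.
\end{proof}

\section{Regular spectra: Proof of Theorem A}\label{sec:A}

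It remains to estimate $I_k$. We shall use the following identity, in which $m\in\Z$ is arbitrary and $j$ runs over $J_k$:
\begin{multline}\label{eq:split}
X^{(k)}(h)-X^{(k)}(0)=h\cdot\sum_{j\le m}\nabla X_j(0)+\sum_{j\le m}\big(X_j(h)-X_j(0)-h\cdot\nabla X_j(0)\big)\\
+\sum_{j>m}\big(X_j(h)-X_j(0)\big).
\end{multline}

\begin{lemma}\label{le:upper}
For every spectral measure, $I_k(C\eps)\le C\sum_{j\in J_k}\Phi(s_j/\eps)$.
\end{lemma}
\begin{proof}
By homogeneity we may take $\eps=1$. Many large octaves can contribute to the last sum in \eqref{eq:split} at the same scale. We therefore replace $s_j$ by a slowly varying majorant and use weights that are summable over the octaves. Put
\[
L_j=\max\Big(1,\max_{i\in J_k}2^{-|i-j|/2}s_i\Big),\qquad\theta(v)=\min(v,1/v)^{1/2},\qquad b_j(t)=\la t\ra\,\theta\big(\la t\ra/L_j\big).
\]
Each $b_j$ is increasing in $|t|$, satisfies $b_j\le\la t\ra$, and is admissible in \eqref{eq:samp}. Let $E$ be the symmetric event on which
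\begin{itemize}
\item[(a)] all coordinates of all partial sums $\sum_{j\le m}\nabla X_j(0)$ lie in $[-1,1]$, and
\item[(b)] $|U_j(z)|\le b_j(z)$ for all $j\in J_k$ and $z\in\Z^d$.
\end{itemize}

We first bound the cost of $E$, using Royen's inequality. By Lemma \ref{le:walk}, condition (a) costs at most $C\sum\log(1+4s_j^2)\le C\sum\Phi(s_j)$. If $L_j=1$, then $s_j\le1$ and $b_j=\la t\ra^{1/2}$. By \eqref{eq:one} with $n=4d$, condition (b) for this $j$ costs at most $Cs_j^2$. If $L_j>1$, then $s_j/b_j(z)\le\max(v^{-3/2},v^{-1/2})$, where $v=\la z\ra/L_j$. The cost is then at most
\[
C\sum_{\la z\ra\le L_j}\log\frac{2L_j}{\la z\ra}+C\sum_{\la z\ra>L_j}\Big(\frac{L_j}{\la z\ra}\Big)^{2d}\le CL_j^d .
\]
Since $\sum_{j:L_j>1}L_j^d\le C\sum_{i:s_i>1}s_i^d$, we conclude that $\cost(E)\le C\sum_{j\in J_k}\Phi(s_j)$.

Now assume $E$, and let $2^{-m-1}<|h|\le2^{-m}$. By (a), the first term of \eqref{eq:split} is at most $C|h|$. By \eqref{eq:samp}, the second is at most $C\sum_{j\le m}2^j|h|^2\le C|h|$, and the third is at most
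\[
C\,2^{-m}\sum_{j>m}\theta\big(2^{j-m}/L_j\big).
\]
The argument $2^{j-m}/L_j$ grows by a factor of at least $\sqrt2$ when $j$ increases by one, so this sum is bounded. Thus $[X^{(k)}]_0\le C$ on $E$.
\end{proof}

For the lower bound, put $\Psi(s)=\min(s^2,s^{1/2})$. Call an index $j$ \emph{good} if $s_{j-1}\le4s_j$.

\begin{lemma}\label{le:lower}
The following hold for all large $k$ and all $\eps>0$.
\begin{itemize}
\item[(i)] Under {\rm(R)}, $I_k(\eps)\ge c\sum_{j\in J_k\ \mathrm{good}}\Phi(s_j/\eps)-C$.
\item[(ii)] If $d\ge2$ and $\mu$ is rotation invariant, $I_k(\eps)\ge c\sum_{j\in J_k}\Psi(s_j/\eps)-C$.
\end{itemize}
\end{lemma}
\begin{proof}
Again we take $\eps=1$. We first treat the small slopes. Let $K\ge2$ be a large constant. Divide $J_k$ into consecutive intervals $[a,b]$ with
\[
K\le\sum_{j=a}^b\min(1,s_j^2)<K+1,
\]
and one remainder on which this sum is less than $K$. For each such interval, the Gaussian vector $\nabla(\psi_{a,b}*X^{(k)})(0)$ has mean square norm at least $K$. By \eqref{eq:filter}, its norm is at most $C$ on the event $[X^{(k)}]_0\le1$. If $K$ is large enough, the probability that its norm is at most $C$ does not exceed $\frac12$. Every interval has at least two elements, so the vectors belonging to every second interval have disjoint spectra and are independent. Hence
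\begin{equation}\label{eq:small}
I_k(1)\ge c\sum_{j\in J_k}\min(1,s_j^2)-C .
\end{equation}

For the large slopes, consider the fields $2^j(\psi_{j,j}*X^{(k)})(2^{-j}\cdot)$, $j\in J_k$. They are independent when $j$ runs over a residue class modulo $3$, and each is the sum of $U_j$ and an independent field. By \eqref{eq:filter} and Anderson's inequality,
\begin{equation}\label{eq:large}
I_k(1)\ge\frac13\sum_{j\in J_k}\cost\big(|U_j(t)|\le C\la t\ra\text{ for all }t\big).
\end{equation}
If $s_j$ exceeds a suitable constant, the $j$th event implies $|U_j|\le s_j/4$ on a cube of side $cs_j$. In case (ii), Lemma \ref{le:ball} and \eqref{eq:iso} show that this costs at least $cs_j^{1/2}$.

In case (i), let $j$ be good. By \eqref{eq:fj}, the probability density $f_j/s_j^2$ is bounded in $L^p$ by a constant. So at least half of its mass lies where it is smaller than a suitable constant $C$. This part of the spectrum defines an independent summand of $U_j/s_j$. The summand has variance at least $\frac12$, and by Plancherel's theorem its covariance has $L^2$-norm at most $C$. Anderson's inequality and Lemma \ref{le:ball} with $q=2$ give a cost of at least $cs_j^d$.

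Averaging \eqref{eq:small} and \eqref{eq:large} proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\kappa(\eps)=\limsup\frac1n\sum_{j\le n}\Phi(s_j/\eps)$. If $j$ is not good, then $\Phi(s_j/\eps)\le\frac14\Phi(s_{j-1}/\eps)$. Hence, up to a term that does not depend on $n$, the good indices carry at least three quarters of $\sum_{j\le n}\Phi(s_j/\eps)$. Summing Lemma \ref{le:lower}(i) over $k$ and using Lemma \ref{le:upper}, we obtain
\[
\kappa(\eps)\le C\Lambda(\eps),\qquad\Lambda(C\eps)\le C\kappa(\eps).
\]
Moreover, $\min(\eps^{-2},\eps^{-d})\,\kappa\le\kappa(\eps)\le\max(\eps^{-2},\eps^{-d})\,\kappa$.

If $\kappa=0$, then $\Lambda\equiv0$, and Proposition \ref{pr:second}(i) applies. If $0<\kappa<\infty$, then $\Lambda(\eps)$ tends to infinity as $\eps\to0$ and to zero as $\eps\to\infty$. Propositions \ref{pr:first} and \ref{pr:second}(ii) then give (ii). If $\kappa=\infty$, then $\Lambda\equiv\infty$, and Proposition \ref{pr:first} shows that $\mathfrak d\equiv\infty$.
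\end{proof}

To express such conditions through $\sigma$, we use the standard estimate
\[
4^n\sup_{|h|\le2^{-n}}\sigma^2(h)\asymp\sum_j\min(1,4^{n-j})s_j^2 .
\]
The lower bound follows by averaging over $h$, and the discarded smooth part of the field adds only $O(1)$. It follows that
\begin{equation}\label{eq:vario}
\sum_{j\le n}s_j^2=o(n)\quad\Longleftrightarrow\quad\sigma^2(h)=o\Big(|h|^2\log\frac1{|h|}\Big),
\end{equation}
and likewise with $O$ in place of $o$. As $\Phi(s)=s^2$ when $d=2$, this gives the planar form of Theorem A.

\section{Isotropic fields: Proof of Theorem B}\label{sec:B}

Without (R) we cannot compute $\Lambda$. Instead we show that it cannot be both bounded and non-zero. The reason is that a smaller tolerance forces the field to be flat on many separated balls at each scale, and isotropy lets us treat these balls as independent.

\begin{proposition}\label{pr:dich}
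Let $d\ge2$ and let $\mu$ be rotation invariant. If $\Lambda(\eps)\le2d$ for every $\eps>0$, then $\sum_{j\le n}\Psi(s_j)=o(n)$ and $\Lambda\equiv0$.
\end{proposition}
\begin{proof}
For $\eps\le1$ we have $\Psi(s/\eps)\ge\eps^{-1/2}\Psi(s)$. Letting $\eps\to0$ in Lemma \ref{le:lower}(ii) gives
\begin{equation}\label{eq:Psi}
\sum_{j\in J_k}\Psi(s_j)=o(2^k),
\end{equation}
which is equivalent to the first claim.

\smallskip
\emph{Step 1: reduction to a sector.} Choose a smooth even partition of unity $\eta_1+\eta_2=1$ on the unit sphere, with $\eta_i$ supported in $\{\omega:|\omega_i|\le\frac34\}$. In law, $X$ is the sum of two independent fields with spectral measures $\eta_i(\xi/|\xi|)\mu(d\xi)$. If both of their exponents vanish identically, then so does $\Lambda$, by independence and the triangle inequality. It therefore suffices to treat one of them, say $Z$, which corresponds to $\eta_1$.

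Denote its pieces, blocks and exponents by $Z_j$, $Z^{(k)}$, $I^Z_k$ and $\Lambda^Z$, and let $V_j(t)=2^jZ_j(2^{-j}t)$. Anderson's inequality gives $\Lambda^Z\le2d$. The field $V_j$ has variance at most $s_j^2$ and satisfies \eqref{eq:samp}. Its covariance $\tilde r_j$ is a mixture of the functions
\[
t\mapsto\int\cos(\rho\,t\cdot\omega)\,\eta_1(\omega)\,d\omega,\qquad1\le\rho<2 .
\]
The phase is stationary only at $\omega=\pm t/|t|$. Integration by parts therefore gives, for all $i$ and $n$,
\begin{equation}\label{eq:decay}
|\nabla^i\tilde r_j(t)|\le C_{i,n}\,s_j^2\,|t|^{-n}\qquad\text{if }|t_1|\ge0.9|t| .
\end{equation}

Fix $\eps>0$ and an integer $N\ge1$, and put $R=200N$. We shall prove that
\begin{equation}\label{eq:goal}
\Lambda^Z(4\eps)\le\frac{2d}N .
\end{equation}
This implies the proposition. Let $u\ge2$ be a constant, to be chosen in Step 4 in terms of $\eps$ and $N$. Call $j\in J_k$ \emph{steep} if $s_j>u$. By \eqref{eq:Psi} there are $o(2^k)$ steep indices. For steep $j$ define
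\[
W_j=\big\{m\in\Z:\ s_j^{1/(8d)}\le2^{j-m}\le s_j^4\big\},
\]
and let $W_j$ be empty otherwise. Note that $m\in W_j$ implies $m<j$. Put
\[
Y_m=\sum_{j\in J_k:\ m\in W_j}Z_j,\qquad
\beta_k=\sum_{m\in\Z}\cost\Big(\sup_{|h|\le2^{-m}}|Y_m(h)|\le\eps2^{-m}\Big).
\]
Only finitely many $Y_m$ are non-zero.

\smallskip
\emph{Step 2: only the fields $Y_m$ matter.} We claim that for every $\delta>0$ there is a symmetric event $E_k(\delta)$, of cost $o(2^k)$, on which
\begin{equation}\label{eq:approx}
\big|Z^{(k)}(h)-Z^{(k)}(0)-Y_m(h)\big|\le\delta2^{-m}\qquad\text{for all }m\in\Z\text{ and }|h|\le R2^{-m}.
\end{equation}
Put $b_j(t)=\la t\ra^{1/4}$ if $j$ is not steep, and
\[
b_j(t)=\la t\ra^{1/4}\min\big(s_j,\,1+\la t\ra^{8d}/s_j\big)
\]
if it is. These weights are admissible in \eqref{eq:samp}. For a small $\delta'>0$, let $E_k(\delta)$ be the event that all coordinates of all partial sums $\sum_{j\le m}\nabla Z_j(0)$ lie in $[-\delta',\delta']$, and that $|V_j|\le\delta'b_j$ on $\Z^d$ for all $j\in J_k$.

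We estimate its cost with constants that depend on $\delta'$ and $u$. By Lemma \ref{le:walk}, the partial sums cost $O(\sum\Psi(s_j))$. By \eqref{eq:one} with $n=8d$, an index that is not steep costs $O(s_j^2)$. For a steep index, there are $O(s_j^{1/4})$ lattice points with $\la z\ra<s_j^{1/(4d)}$, and each costs $O(\log s_j)$. At all other points $b_j(z)=s_j\la z\ra^{1/4}$, so together they cost $O(1)$. The total is $O(\sum_{j\in J_k}\Psi(s_j))=o(2^k)$.

To verify \eqref{eq:approx}, apply \eqref{eq:split} to $Z$ and use \eqref{eq:samp}. For $j\le m$ we have $b_j(t)\le C_R$ when $|t|\le R$. So the first two terms contribute at most $C_R\delta'2^{-m}$. The same bound holds for $\sum_{j>m}|Z_j(0)|$, since $b_j(0)\le2$. It remains to consider $Z_j(h)$ with $j>m$ and $m\notin W_j$. Then $j$ is not steep, or $2^{j-m}<s_j^{1/(8d)}$, or $s_j<2^{(j-m)/4}$. In all three cases
\[
b_j(t)\le C_R2^{(j-m)/2}\qquad\text{for }|t|\le R2^{j-m}.
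\]
These terms therefore contribute at most $C_R\delta'\sum_{j>m}2^{-j}2^{(j-m)/2}\le C_R\delta'2^{-m}$. The claim follows if $\delta'$ is small enough.

Now take $\delta=\eps$, and apply \eqref{eq:approx} with $2^{-m-1}<|h|\le2^{-m}$. On the intersection of $E_k(\eps)$ with the events that define $\beta_k$ we get $[Z^{(k)}]_0\le4\eps$. By Royen's inequality,
\begin{equation}\label{eq:up}
I_k^Z(4\eps)\le\beta_k+o(2^k).
\end{equation}

\smallskip
\emph{Step 3: many flat balls.} For $m\in\Z$ and $1\le i\le N$, let $D_{m,i}$ be the closed ball with radius $2^{-m}$ and center $(100N+100i-50)2^{-m}e_1$. It lies in $\{|h|\le R2^{-m}\}$. The centers of two different balls are at a distance of at least $50$ times the larger radius. Let $H$ be the symmetric event
\[
|Y_m|\le\tfrac12\eps2^{-m}\quad\text{on }D_{m,i}\qquad\text{for all }m\text{ and }i .
\]
Take $\delta=\eps/(2R+2)$. By \eqref{eq:approx}, the event $H$ contains $\{[Z^{(k)}]_0\le\delta\}\cap E_k(\delta)$. Using Royen's inequality and $\Lambda^Z\le2d$, we get
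\begin{equation}\label{eq:H}
\cost(H)\le(2d+o(1))2^k .
\end{equation}

\smallskip
\emph{Step 4: decoupling.} Fix a steep $j$, and consider the rescaled balls $2^jD_{m,i}$ with $m\in W_j$ and $i\le N$. Denote their union by $O_j$. Their radii are at least $s_j^{1/(8d)}\ge1$, and the concentric balls of twice the radius are disjoint and lie in $\{|t|\le Rs_j^4\}$. For each ball $D$ in this family choose a smooth cutoff $\zeta_D$ that equals one on $D$ and is supported in the doubled ball. We may take the derivatives of these cutoffs to be bounded uniformly in $D$ and $j$. Put
\[
T(t,t')=\sum_{D\ne D'}\zeta_D(t)\,\zeta_{D'}(t')\,\tilde r_j(t-t').
\]
On the support of $T$, the vector $t-t'$ has length at least $s_j^{1/(8d)}$ and lies in the cone of \eqref{eq:decay}. Hence, for every $n$,
\[
\|T\|_{H^{d+3}}\le C_n(Rs_j^4)^d\,s_j^{2-n/(8d)} .
\]
Let $G_j^\pm$ be the fields given by Lemma \ref{le:abs}. Taking $n$ large in terms of $d$, we get $\E\sup_{O_j}|G_j^-|\le C_R/s_j$. We now choose $u$ so large that this is at most $\eps/4$. Then
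\begin{equation}\label{eq:G}
\P\Big(\sup_{O_j}|G^-_j|\le\eps/2\Big)\ge\tfrac12 .
\end{equation}

Let $V_j'$ be the field on $O_j$ that consists of an independent copy of $V_j$ on each ball. On $O_j\times O_j$, the kernel $T$ is the covariance of $V_j$ minus that of $V_j'$. With independent summands on each side, it follows that
\begin{equation}\label{eq:law}
V_j+G_j^-\quad\text{and}\quad V_j'+G_j^+\qquad\text{have the same law on }O_j.
\end{equation}
We take all these fields to be independent for different $j$.

Suppose that $H$ and all the events in \eqref{eq:G} occur. As $\sum_{j>m}2^{-j}=2^{-m}$, we then have
\[
\Big|\sum_{j:\ m\in W_j}2^{-j}(V_j+G_j^-)(2^jh)\Big|\le\eps2^{-m}\qquad\text{for }h\in D_{m,i}\text{ and all }m,i .
\]
The cost of this last event is thus at most $\cost(H)+o(2^k)$. By \eqref{eq:law} and Anderson's inequality, the cost does not increase when $V_j+G_j^-$ is replaced by $V_j'$. After this replacement the conditions on different balls are independent, and by stationarity their total cost is $N\beta_k$. So \eqref{eq:H} gives
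\[
N\beta_k\le(2d+o(1))2^k .
\]
Together with \eqref{eq:up}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\Lambda\equiv0$, then Proposition \ref{pr:second}(i) applies, by \eqref{eq:iso}. If not, Proposition \ref{pr:dich} gives an $\eps$ with $\Lambda(\eps)>2d$, and $\cD$ is empty by Proposition \ref{pr:first}.

By Lemma \ref{le:upper}, $\kappa=0$ implies $\Lambda\equiv0$. By Proposition \ref{pr:dich}, $\Lambda\equiv0$ implies $\sum_{j\le n}\Psi(s_j)=o(n)$. If $(s_j)$ is bounded, then $\Phi(s_j)$, $\Psi(s_j)$ and $s_j^2$ are comparable, and \eqref{eq:vario} gives the last assertion.
\end{proof}

\section{Examples and non-stationary fields}\label{sec:ex}

\begin{remark}\label{rem:log}
Suppose that $f(\xi)\asymp|\xi|^{-d-2}(\log|\xi|)^{-a}$ at infinity, so that $s_j^2\asymp j^{-a}$. The three cases of Theorem A are $a>0$, $a=0$ and $a<0$. For $0<a\le1$ the field is not mean square differentiable, yet its paths are differentiable on a set of full dimension. The case $a=0$ includes the Mat\'ern field with smoothness parameter one. It is nowhere differentiable, and its Lipschitz points have full dimension. \enddef
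\end{remark}

\begin{remark}\label{rem:dim}
Let $\beta>0$, $n_k=2^k$, and
\[
f(\xi)=\sum_{k\ge1}n_k^{2\beta}\,2^{-(d+2)n_k}\,\1_{\{|\xi|<2^{n_k}\}} .
\]
This is a non-increasing function of $|\xi|$. The $k$th term contributes an amount of order $n_k^{2\beta}2^{-(d+2)(n_k-j)}$ to $s_j^2$ for $j<n_k$. Hence
\[
\sum_{j\le n}\Phi(s_j)\asymp n^{\beta d},\qquad\sigma^2(h)\asymp|h|^2\Big(\log\frac1{|h|}\Big)^{2\beta}.
\]
Points of differentiability therefore exist exactly when $\beta<1/d$. The field of Remark \ref{rem:log} with $a=1-2\beta$ has a function $\sigma$ of the same order, but it has such points exactly when $\beta<1/2$. \enddef
\end{remark}

\begin{remark}\label{rem:lac}
Some assumption on the spectrum is needed in Theorem A(i). On the line, consider
\[
\sum_{j\ge2}\frac{g_j\cos2^jx+g_j'\sin2^jx}{2^j\sqrt{\log j}}
\]
with independent standard Gaussian coefficients. Here $\kappa=0$. If a lacunary series with frequencies $2^j$ is differentiable at one point, then its coefficients are $o(2^{-j})$; see \cite[Section V.1]{Kat}. Since $\limsup|g_j|/\sqrt{\log j}=\sqrt2$, the process is nowhere differentiable. \enddef
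\end{remark}

Finally, stationarity matters only up to a regular perturbation of the covariance.

\begin{corollary}
Let $X$ be as in Theorem A or B, with covariance $C_X$. Let $Y$ be a continuous centered Gaussian field on an open set $\Omega\subset\R^d$ whose covariance satisfies $C_Y-C_X\in H^s_{loc}(\Omega\times\Omega)$ for some $s>d+2$. Then the conclusions of that theorem about $\cD$ and $\cL$ hold for $Y$ in $\Omega$, with the values of $\kappa$ and $\Lambda$ computed from $X$.
\end{corollary}
\begin{proof}
We argue as in the proof of \cite[Theorem A]{JSW}. Let $\zeta\in C_c^\infty(\Omega)$ equal one on a closed ball $B\subset\Omega$, and apply Lemma \ref{le:abs} to $T=(\zeta\otimes\zeta)(C_Y-C_X)$. With independent summands, $Y+G^-$ and $X+G^+$ have the same law on $B$. So $X$ and $Y$ can be coupled in such a way that $Y-X$ is $C^1$ in $B$. They then have the same points of differentiability and the same Lipschitz points in the interior of $B$.
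\end{proof}

\end{document}
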